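\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]%
{\noindent\setcounter{equation}{0}{\it #1.} }{\hfill$\Box$\vspace{2ex}}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\def\sm{\setminus}

\begin{document}

\title{Large Forbidden Pairs for the Vertex Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of the Vertex Coloring problem for
$(H_1,H_2)$-free graphs whenever each of $H_1,H_2$ has at least $22$
vertices and at least four edges. The problem is solvable in polynomial
time if one of the two graphs is an induced subgraph of $rP_3$ or of
$P_5+rP_1$ for some $r$ and the other has at most one non-edge. It is
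$NP$-complete otherwise. The condition on the number of edges can be
dropped, except for one explicit family of pairs.
\end{abstract}

\section{Introduction}

Computing the chromatic number is a standard test of how much the
structure of a graph class can help an algorithm. A \emph{$k$-coloring}
of a graph $G$ is a partition of its vertices into at most $k$ stable
sets, and $\chi(G)$ is the least $k$ for which one exists. The
\textsc{Vertex Coloring} (VC) problem asks, given $G$ and $k$, whether
$\chi(G)\le k$. When $k$ is fixed in advance, the problem is called
\textsc{$k$-Coloring}. Both are $NP$-complete, the latter for every
$k\ge3$ \cite{GJ}, and so one looks for the graph classes on which they
become easy.

A graph is \emph{$(H_1,\ldots,H_p)$-free} if none of its induced
subgraphs is isomorphic to one of $H_1,\ldots,H_p$. For $p=1$ the
picture has been complete since 2001: by a theorem of Kr\'al et
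al.~\cite{Kral}, VC is polynomial for $H$-free graphs if $H$ is an
induced subgraph of $P_4$ or $P_3+P_1$, and $NP$-complete for every
other $H$. The same paper began the study of the case $p=2$, which is
the subject of the following problem from the survey of Golovach et al.

\begin{problem}[\cite{survey}]\label{prob}
For every pair of graphs $H_1,H_2$, determine the complexity of VC for
$(H_1,H_2)$-free graphs.
\end{problem}

The corresponding problem for list coloring is solved \cite{GP}. Most of
the work on Problem~\ref{prob} itself deals with small graphs. Lozin and
Malyshev \cite{LM} classified all but three pairs of graphs on at most
four vertices. Karthick, Maffray and Pastor \cite{KMP} gave polynomial
algorithms for four pairs of connected five-vertex graphs, which left
three such pairs undecided. For larger graphs, the known results concern
particular families. Polynomial algorithms exist for the pairs
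$(P_2+rP_1,K_n-e)$ \cite{DGP}, $(P_5,K_n-e)$ \cite{ML} and
$(2P_2,P_4\vee K_n)$ \cite{JH}. Dabrowski and Paulusma \cite{DP} studied
the pairs that include $2P_2$ or $P_5$. Blanch\'e et al.~\cite{BDJP}
classified the pairs $(H,\overline H)$, except when $H$ or $\overline H$
is $P_3+rP_1$ with $r\ge3$ or $P_4+rP_1$ with $r\ge2$.

We approach Problem~\ref{prob} from the opposite end, and show that it
has a simple answer when both graphs are large. Call a pair of graphs
\emph{exceptional} if one of them is an induced subgraph of $P_4+rP_1$,
and the other is the complement of $P_3+r'P_1$ or of $P_4+r'P_1$, for
some $r$ and $r'$.

\begin{theorem}\label{thm:main}
Let $H_1$ and $H_2$ be graphs with at least $22$ vertices each that do
not form an exceptional pair. Then VC is solvable in polynomial time for
$(H_1,H_2)$-free graphs if, possibly after exchanging $H_1$ and $H_2$,
\begin{itemize}
\item $H_1$ is an induced subgraph of $rP_3$ or of $P_5+rP_1$ for some
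$r$, and
\item $H_2$ is $K_n$ or $K_n-e$ for some $n$.
\end{itemize}
In all other cases it is $NP$-complete.
\end{theorem}

Every exceptional pair includes a graph with at most three edges, so we
obtain the following.

\begin{corollary}
The dichotomy of Theorem~\ref{thm:main} holds, with no exception, for
all pairs of graphs that have at least $22$ vertices and at least four
edges each.
\end{corollary}

We do not settle the exceptional pairs. Each of them defines a subclass
of the $(P_4+rP_1,\overline{P_4+rP_1})$-free graphs for some $r$, and so
belongs to the case left open in \cite{BDJP}.

Besides known theorems, the proof of Theorem~\ref{thm:main} rests on
four results, one in each of Sections~\ref{sec:triad}--\ref{sec:poly}.
Here $O_n$ is the edgeless graph on $n$ vertices and $W_4$ is the
four-wheel. The VC problem is:
\begin{itemize}
\item $NP$-complete for $(O_4,\ K_{16}\vee O_3)$-free graphs,
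\item $NP$-complete for $(O_5,\ W_4)$-free graphs,
\item $NP$-complete for $(2P_2+P_1,\ K_5\vee(P_2+P_1))$-free graphs,
\item polynomial for $(rP_3,\ K_n-e)$-free graphs and for
$(P_5+rP_1,\ K_n-e)$-free graphs, for all $r$ and $n$.
\end{itemize}
The first of these is the main step. Since $K_1\vee O_3$ is the claw, it
concerns a relaxation of the class of ($O_4$, claw)-free graphs, one of
the three cases left undecided in \cite{LM}. In that class three
pairwise non-adjacent vertices have no common neighbor. We show that
allowing them a bounded number of common neighbors is enough to make
coloring hard.

\section{Notation and preliminaries}

Graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$. The graphs
$P_n$ and $K_n$ are the path and the complete graph on $n$ vertices, and
$K_n-e$ is $K_n$ with one edge removed. We denote by $G+H$ the disjoint
union of $G$ and $H$, by $rG$ the disjoint union of $r$ copies of $G$,
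and by $\overline G$ the complement of $G$. The \emph{join} $G\vee H$ is
obtained from $G+H$ by adding all edges between the two graphs. Thus
$K_{s+2}-e=K_s\vee O_2$ and $W_4=\overline{2P_2+P_1}$. We say that $G$
\emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$.
A \emph{linear forest} is a disjoint union of paths.

Two disjoint vertex sets are \emph{complete} to each other if all edges
between them are present, and \emph{anticomplete} if none is. The size
of a largest clique of $G$ is $\omega(G)$. A \emph{clique cover} of a
graph $F$ is a partition of $V(F)$ into cliques. It is the same thing as
a coloring of $\overline F$, and two of our reductions are written in
these terms.

A graph is \emph{$k$-minimal} if it is not $k$-colorable but all its
proper induced subgraphs are. If $G$ is $k$-minimal and $Q$ is a clique,
then $G\sm Q$ is connected. Indeed, otherwise we could color each
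component together with $Q$, and permute the colors so that these
colorings agree on $Q$.

Let $\mathcal T$ be the class of graphs in which every component is
either a path, or a triangle with a path (possibly of length zero)
attached by one end to each of its three vertices. The graphs in
$\mathcal T$ are $3$-colorable and have maximum degree at most $3$. We
use the following results.

\begin{theorem}[\cite{Sch}]\label{thm:schindl}
If neither $\overline{H_1}$ nor $\overline{H_2}$ is in $\mathcal T$,
then VC is $NP$-complete for $(H_1,H_2)$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:khard}
\textsc{$k$-Coloring} is $NP$-complete for $H$-free graphs if $k=3$ and
$H$ is not a linear forest {\rm\cite{EHK,Hol}}, if $k=5$ and $H=P_6$
{\rm\cite{Huang}}, and if $k=6$ and $H=P_4+P_2$ {\rm\cite{Rz}}.
\end{theorem}

\begin{theorem}\label{thm:keasy}
For all fixed $k$ and $r$, \textsc{$k$-Coloring} is solvable in
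polynomial time for $rP_3$-free graphs {\rm\cite{CHS}} and for
$(P_5+rP_1)$-free graphs {\rm\cite{CGKP}}.
\end{theorem}

\begin{theorem}[\cite{Gy}]\label{thm:gyarfas}
For all $t$ and $L$ there is an integer $b$ such that every
$(P_t,K_L)$-free graph is $b$-colorable.
\end{theorem}

The problems \textsc{Satisfiability}, \textsc{Numerical $3$-Dimensional
Matching} and \textsc{Exact Cover by $3$-Sets} are $NP$-complete
\cite{GJ}. Since VC is in $NP$, only hardness has to be proved below.

\section{VC for $(O_4,\ K_{16}\vee O_3)$-free graphs}\label{sec:triad}

\begin{theorem}\label{thm:triad}
The \textsc{Vertex Coloring} problem is $NP$-complete in the class of
$(O_4,\ K_{16}\vee O_3)$-free graphs.
\end{theorem}

We work in the complement, where every triangle must dominate nearly the
whole graph. This forces us to add many edges that have nothing to do
with the instance being encoded. We add them along a linear order, in
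the pattern of the worn hex-chains that Chudnovsky and Seymour \cite{CS}
use to describe claw-free graphs. A counting argument then shows that no
minimum clique cover of the required size can use them.

Let $\Phi$ be a formula in conjunctive normal form with variables
$u_1,\ldots,u_d$ and clauses $c_1,\ldots,c_m$, where $d,m\ge2$, and let
$n=md$. We construct a graph $F$ whose vertex-set is the union of three
stable sets $A$, $B$ and $C$. Each vertex $v$ has a \emph{level}
$\ell(v)\in[n]$. The level $i=(r-1)d+j$, where $r\in[m]$ and $j\in[d]$,
is said to be in \emph{row} $r$ and \emph{column} $j$. Its vertices are
the following.
\begin{itemize}
\item The \emph{main} vertices $a_i^\lambda\in A$ and
$b_i^\lambda\in B$, for $\lambda\in\{0,1\}$, and also for $\lambda=2$
if $j\ge2$. The pair $a_i^\lambda b_i^\lambda$ is a \emph{rung of
type~$\lambda$}.
\item The \emph{connectors} $q_i^0,q_i^1\in A$ and $p_i^0,p_i^1\in B$.
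If $r=1$, then $p_i^0$ and $p_i^1$ are the same vertex. If $r=m$, then
$q_i^0$ and $q_i^1$ are the same vertex.
\item The \emph{hub} $h_i\in C$, and a second hub $g_i\in C$ if
$j\le d-1$.
\end{itemize}
Each hub \emph{serves} certain rungs. The hub $g_i$ serves the rungs of
types $0$ and $1$ at levels $i$ and $i+1$. The hub $h_i$ serves the
rungs of type $2$ at levels $i$ and $i+1$, when they exist. It also
serves the rung of type $\lambda\in\{0,1\}$ at level $i$ if setting
$u_j=\lambda$ satisfies $c_r$. Column $1$ has no rung of type $2$, so a
hub serves only rungs of its own row. The edges of $F$ are:
\begin{itemize}
\item[(E1)] all rungs, and the pairs $a_i^\lambda p_i^\lambda$ and
$q_i^\lambda b_i^\lambda$ for $i\in[n]$ and $\lambda\in\{0,1\}$;
\item[(E2)] the \emph{links} $q_i^\lambda p_{i+d}^\lambda$ for
$i\le n-d$ and $\lambda\in\{0,1\}$;
\item[(E3)] the pairs $ab$ with $a\in A$, $b\in B$ and
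$\ell(a)<\ell(b)$, such that at least one of $a,b$ is a main vertex;
\item[(E4)] for every hub $c$, the edges from $c$ to all $b\in B$ with
$\ell(b)<\ell(c)$, to all $a\in A$ with $\ell(a)>\ell(c)+1$, and to both
ends of every rung that $c$ serves.
\end{itemize}
Each of $A$ and $B$ has $3n-m$ main vertices and $2n-d$ connectors, and
there are $2n-m$ hubs. Put $k=|A|=|B|$.

\begin{lemma}\label{lem:triangles}
Let $\{a,b,c\}$ be a triangle of $F$ with $a\in A$, $b\in B$ and
$c\in C$. Then each of $a,b$ is an end of a rung served by $c$.
Moreover, $F$ is $(K_4,\ K_3+O_{16})$-free.
\end{lemma}
\begin{proof}
Let $i=\ell(c)$. By (E4) we have $\ell(a)\ge i$ and $\ell(b)\le i+1$,
and by (E1)--(E3) we have $\ell(a)\le\ell(b)$. So $a$ and $b$ are at
levels $i$ or $i+1$. At these levels the only neighbors of $c$ are the
ends of the rungs it serves. This proves the first assertion. In
particular, $a$ and $b$ are main vertices.

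A vertex of $B$ is adjacent to $c$ if its level is less than $i$, and to
$a$ if its level is more than $i+1$. A vertex of $A$ is adjacent to $b$
if its level is less than $i$, and to $c$ if its level is more than
$i+1$. A hub is adjacent to $a$ if its level is less than $i-1$, and to
$b$ if its level is more than $i+1$. So a vertex that is anticomplete to
the triangle is either a vertex of $A\cup B$ at level $i$ or $i+1$, or
one of the at most five hubs other than $c$ at levels $i-1$, $i$, $i+1$.

The vertices of $A\cup B$ at any level $l$ are covered by the edges
$a_l^\lambda p_l^\lambda$ and $q_l^\lambda b_l^\lambda$ for
$\lambda\in\{0,1\}$, together with $a_l^2b_l^2$ if it exists. So at most
five of them are pairwise non-adjacent. Hence a stable set anticomplete
to the triangle has at most $5+5+5=15$ vertices. Since $A$, $B$ and $C$
are stable, every triangle of $F$ has the form considered here, and $F$
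contains no $K_4$.
\end{proof}

\begin{lemma}\label{lem:cover}
The graph $F$ has a clique cover with at most $k$ cliques if and only if
$\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
As $A$ and $B$ are stable sets of size $k$, every clique of such a cover
has exactly one vertex in each of them. So a cover amounts to a perfect
matching $M$ between $A$ and $B$, together with an assignment of the
hubs to distinct edges of $M$ such that each hub forms a triangle with
its edge.

Suppose that a cover exists, and let $t$ be the number of links in $M$.
We claim that:
\begin{equation}\label{eq:links}
t\ge n-d.
\end{equation}
Proof: The links are the only edges between two connectors. So exactly
$2n-d-t$ connectors of $A$ are matched to main vertices of $B$, and $M$
has $(3n-m)-(2n-d-t)=n-m+d+t$ edges whose two ends are main vertices. By
Lemma~\ref{lem:triangles}, the $2n-m$ hubs are assigned to such edges.
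Therefore $n-m+d+t\ge2n-m$, which is (\ref{eq:links}).
\begin{equation}\label{eq:short}
\mbox{Every edge of $M$ is of the kind (E1) or (E2).}
\end{equation}
Proof: Define the \emph{length} of an edge $ab$, with $a\in A$ and
$b\in B$, as $\ell(b)-\ell(a)$. The edges (E1) have length $0$, the
links have length $d$, and the edges (E3) have positive length. The
total length of $M$ is $\sum_{b\in B}\ell(b)-\sum_{a\in A}\ell(a)$. The
main vertices cancel in this difference. Every level has two connectors
in each of $A$ and $B$, except that the levels of row $1$ have only one
in $B$ and those of row $m$ have only one in $A$. So the total length of
$M$ is
\[
\sum_{i=n-d+1}^{n}i-\sum_{i=1}^{d}i=d(n-d).
\]
By (\ref{eq:links}), the links of $M$ already contribute at least this
much. Hence $M$ has no edge (E3), and (\ref{eq:short}) follows.
\begin{equation}\label{eq:column}
\longbox{For every $j\in[d]$ there is $\lambda_j\in\{0,1\}$ such that
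$M$ contains all rungs of type $\lambda_j$ and no rung of type
$1-\lambda_j$ in column $j$.}
\end{equation}
Proof: Let $\lambda\in\{0,1\}$. By (\ref{eq:short}), the vertex
$a_i^\lambda$ is matched to $b_i^\lambda$ or to $p_i^\lambda$, and
$b_i^\lambda$ is matched to $a_i^\lambda$ or to $q_i^\lambda$. The
vertex $p_j^0=p_j^1$ of row $1$ lies on no link, so it is matched to
exactly one of $a_j^0,a_j^1$. Thus $M$ contains exactly one of the rungs
of types $0$ and $1$ at level $j$. Now let $i\le n-d$. The vertex
$q_i^\lambda$ is matched either to $b_i^\lambda$ or to
$p_{i+d}^\lambda$, and $p_{i+d}^\lambda$ is matched either to
$a_{i+d}^\lambda$ or to $q_i^\lambda$. Therefore
\[
a_i^\lambda b_i^\lambda\in M\iff q_i^\lambda p_{i+d}^\lambda\in M
\iff a_{i+d}^\lambda b_{i+d}^\lambda\in M,
\]
and (\ref{eq:column}) follows by induction on the row.

\medskip

Fix a row $r$. By Lemma~\ref{lem:triangles} and (\ref{eq:short}), the
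$d$ hubs $h_i$ of this row are assigned to distinct rungs of $M$ that
they serve. The row has only $d-1$ rungs of type $2$. So one of these
hubs, say the one in column $j$, is assigned to a rung of type $0$ or
$1$ at its own level. By (\ref{eq:column}) this type is $\lambda_j$, and
so setting $u_j=\lambda_j$ satisfies $c_r$. Hence
$(\lambda_1,\ldots,\lambda_d)$ satisfies $\Phi$.

Conversely, let $(\lambda_1,\ldots,\lambda_d)$ satisfy $\Phi$. Let $M$
consist of all rungs of type $2$ and, in each column $j$, of the rungs
$a_i^{\lambda_j}b_i^{\lambda_j}$, the links
$q_i^{\lambda_j}p_{i+d}^{\lambda_j}$, and the edges $a_i^\mu p_i^\mu$
and $q_i^\mu b_i^\mu$ with $\mu=1-\lambda_j$. This is a perfect matching
between $A$ and $B$. Fix a row $r$, and choose $j_0$ such that setting
$u_{j_0}=\lambda_{j_0}$ satisfies $c_r$. In column $j$ of this row, let
$R_j$ be the rung of type $\lambda_j$ and, if $j\ge2$, let $R'_j$ be the
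rung of type $2$. For the level $i$ in column $j$, assign
\begin{itemize}
\item $h_i$ to $R'_{j+1}$ if $j<j_0$, to $R_j$ if $j=j_0$, and to $R'_j$
if $j>j_0$;
\item $g_i$ to $R_j$ if $j<j_0$, and to $R_{j+1}$ if $j_0\le j\le d-1$.
\end{itemize}
Every hub receives a rung of $M$ that it serves, and no rung is used
twice. So $F$ has a clique cover with $k$ cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triad}]
The graph $\overline F$ can be built in polynomial time. It is
$(O_4,\ K_{16}\vee O_3)$-free by Lemma~\ref{lem:triangles}, and by
Lemma~\ref{lem:cover} it is $k$-colorable if and only if $\Phi$ is
satisfiable.
\end{proof}

\section{VC for $(O_5,\ W_4)$-free graphs}\label{sec:wheel}

Blanch\'e et al.~\cite{BDJP} proved that VC is $NP$-complete for
$(2P_2+P_1,W_4)$-free graphs, by a construction whose stable sets are
unbounded. We keep their device of a stable set of triples from which
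dummy vertices remove the unused ones. We change the way in which the
triples cover the ground set.

\begin{theorem}\label{thm:wheel}
The \textsc{Vertex Coloring} problem is $NP$-complete in the class of
$(O_5,W_4)$-free graphs.
\end{theorem}
\begin{proof}
An instance of \textsc{Numerical $3$-Dimensional Matching} consists of
an integer $b$ and integers $x_i,y_i,z_i$, for $i\in[m]$, whose total is
$mb$. Let $T$ be the set of all $(i,j,l)\in[m]^3$ with $x_i+y_j+z_l=b$.
The question is whether there are $m$ triples in $T$ no two of which
agree in any coordinate. We may assume that $|T|\ge m$.

Let $F$ be the graph whose vertex-set is the disjoint union of five
stable sets: the set $T$, three copies $X,Y,Z$ of $[m]$, and a set $D$
of size $|T|-m$. The sets $X,Y,Z$ are pairwise complete. The set $D$ is
complete to $T$ and anticomplete to $X\cup Y\cup Z$. A triple $(i,j,l)$
is adjacent to $i'\in X$ if $x_{i'}\le x_i$, to $j'\in Y$ if
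$y_{j'}\le y_j$, and to $l'\in Z$ if $z_{l'}\le z_l$. There are no other
edges. We claim that:
\begin{equation}\label{eq:n3dm}
\longbox{$F$ has a clique cover with at most $|T|$ cliques if and only
if the instance has a solution.}
\end{equation}
Proof: Each triple $(i,j,l)$ of a solution forms a clique with $i\in X$,
$j\in Y$ and $l\in Z$, and the other triples can be paired with the
vertices of $D$. Conversely, in a cover with $|T|$ cliques, every clique
contains exactly one triple. Exactly $|T|-m$ of the cliques meet $D$,
and these avoid $X\cup Y\cup Z$. So each of the other $m$ cliques
contains one vertex $i'\in X$, one vertex $j'\in Y$ and one vertex
$l'\in Z$. As these are adjacent to a common triple, we have
$x_{i'}+y_{j'}+z_{l'}\le b$. The $m$ sums add up to $mb$, so each of
them equals $b$. This proves (\ref{eq:n3dm}).
\begin{equation}\label{eq:wfree}
\mbox{$F$ is $(K_5,\ 2P_2+P_1)$-free.}
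\end{equation}
Proof: The four stable sets $T$, $X\cup D$, $Y$, $Z$ cover $F$, so $F$
contains no $K_5$. Let $e$ and $e'$ be two anticomplete edges, and let
$U=X\cup Y\cup Z$. Suppose that both edges meet $U$. Then all their ends
in $U$ lie in the same one of $X,Y,Z$, and so both edges join this set
to $T$. This is impossible, because the neighborhoods of the triples in
this set are nested. So we may assume that $e$ avoids $U$, that is, $e$
joins $T$ to $D$. Every vertex of $T\cup D$ has a neighbor in $e$, so
both ends of $e'$ lie in $U$. Then every vertex of $U$ has a neighbor in
$e'$. Hence no vertex is anticomplete to $e\cup e'$, which proves
(\ref{eq:wfree}).

\medskip

The theorem follows by passing to $\overline F$.
\end{proof}

\section{VC for $(2P_2+P_1,\ K_5\vee(P_2+P_1))$-free graphs}
\label{sec:multi}

\begin{theorem}\label{thm:multi}
The \textsc{Vertex Coloring} problem is $NP$-complete in the class of
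$(2P_2+P_1,\ K_5\vee(P_2+P_1))$-free graphs.
\end{theorem}
\begin{proof}
An instance of \textsc{Exact Cover by $3$-Sets} is a family $\mathcal S$
of three-element subsets of $[3q]$, and the question is whether $q$ of
its members partition $[3q]$. Let $\mathcal N$ be the family of all
subsets of $[3q]$ of size $1$, $2$ or $3$ that are not in $\mathcal S$.
For $e\in[3q]$ and $i\in[q]$, let
\[
X_e:=\{x_{e,h}\mid h\in[q]\},\qquad Y_i:=\{y_{i,T}\mid T\in\mathcal N\}.
\]
Let $X$ be the union of the sets $X_e$, and let $Y$ be the union of the
sets $Y_i$. In the graph $G$, the set $X$ induces a complete
multipartite graph with parts $X_1,\ldots,X_{3q}$, and $Y$ induces a
complete multipartite graph with parts $Y_1,\ldots,Y_q$. The only other
edges are the edges $x_{e,i}y_{i,T}$ with $e\in T$. We claim that:
\begin{equation}\label{eq:x3c}
\mbox{$G$ is $3q$-colorable if and only if the instance has a solution.}
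\end{equation}
Proof: Let $S_1,\ldots,S_q\in\mathcal S$ partition $[3q]$. Give color
$e$ to all vertices of $X_e$, and give $y_{i,T}$ a color from
$S_i\sm T$. This set is non-empty, since $|T|\le3$ and $T\ne S_i$. The
result is a coloring of $G$.

Conversely, in a $3q$-coloring each of the $3q$ parts of $X$ receives a
single color, say color $e$ on $X_e$. Let $S_i$ be the set of colors
used on $Y_i$. These $q$ sets are non-empty and pairwise disjoint. None
of them is in $\mathcal N$, for otherwise $y_{i,S_i}$ would have a
neighbor of each color in $S_i$. So each of them has at least three
elements, hence exactly three, and belongs to $\mathcal S$. This proves
(\ref{eq:x3c}).
\begin{equation}\label{eq:m1}
\mbox{$G$ does not contain $K_5\vee(P_2+P_1)$.}
\end{equation}
Proof: A clique of size $5$ has two vertices in $Y$ or four vertices in
$X$. A vertex of $X$ has neighbors in at most one part of $Y$, and a
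vertex of $Y$ has at most three neighbors in $X$. So the vertices
complete to the clique all lie in $Y$ in the first case, and all lie in
$X$ in the second. A complete multipartite graph does not contain
$P_2+P_1$, and (\ref{eq:m1}) follows.
\begin{equation}\label{eq:m2}
\mbox{$G$ does not contain $2P_2+P_1$.}
\end{equation}
Proof: Suppose that two edges and a vertex $v$ induce $2P_2+P_1$. If
$v\in X_e$, then the two edges lie in $X_e\cup Y$, so each has an end in
$Y$. As the edges are anticomplete, all their ends in $Y$ lie in one
part $Y_i$. So each edge joins $X_e$ to $Y_i$. If $v\in Y_i$, the same
argument shows that each edge joins $Y_i$ to one and the same part
$X_e$. In both cases the two edges share the vertex $x_{e,i}$, a
contradiction. This proves (\ref{eq:m2}) and the theorem.
\end{proof}

\section{VC for $(rP_3,\ K_n-e)$-free and $(P_5+rP_1,\ K_n-e)$-free
graphs}\label{sec:poly}

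\begin{theorem}\label{thm:poly}
For all fixed $r$ and $n$, the \textsc{Vertex Coloring} problem is
solvable in polynomial time in the class of $(rP_3,\ K_n-e)$-free graphs
and in the class of $(P_5+rP_1,\ K_n-e)$-free graphs.
\end{theorem}

We follow the strategy of Ju and Huang \cite{JH}, and prove that these
classes are \emph{near optimal colorable}: $\chi=\omega$ as soon as
$\omega$ is large enough. For $(P_5+P_1,\ K_n-e)$-free graphs this was
shown in \cite{P1P5}, where a bound on the number of large maximal
cliques also plays a role.

Throughout this section $s\ge2$ is fixed. Let $G$ be a
$(K_s\vee O_2)$-free graph and let $Q$ be a maximal clique of $G$. A
vertex outside $Q$ has a non-neighbor in $Q$, and these two vertices
cannot both be complete to $s$ vertices of $Q$. Hence:
\begin{equation}\tag{$*$}\label{eq:star}
\longbox{Every vertex outside a maximal clique has fewer than $s$
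neighbors in it. In particular, two maximal cliques share fewer than $s$
vertices.}
\end{equation}
A \emph{spider with $d$ legs} on $Q$ consists of distinct vertices
$q_1,\ldots,q_d\in Q$ and pairwise non-adjacent vertices
$w_1,\ldots,w_d\notin Q$ such that $w_i$ is adjacent to $q_j$ if and
only if $i=j$.

\begin{lemma}\label{lem:spider}
For every $d$ there is an integer $f(d)$, depending only on $d$ and $s$,
with the following property. If $G$ is $k$-minimal and
$(K_s\vee O_2)$-free, and $\omega(G)\le k$, then every maximal clique of
$G$ with at least $f(d)$ vertices has a spider with $d$ legs.
\end{lemma}
\begin{proof}
Let $m=2sd$ and $D=ms$. By Ramsey's theorem, applied $D$ times, there is
an integer $M$ with the following property: given $D$ graphs with
vertex-set $[M]$, none of which has a stable set of size $m$, some set
of $3ms^2$ vertices is a clique in all of them. Let $\Delta=MD$ and
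$f(d)=M+\Delta+ms$. Suppose that $Q$ is a maximal clique with
$|Q|\ge f(d)$ that has no spider with $d$ legs. We first claim that:
\begin{equation}\label{eq:weak}
\longbox{There are no $m$ disjoint edges $q_iw_i$ such that the vertices
$q_i$ lie in $Q$ and the vertices $w_i$ form a stable set outside $Q$.}
\end{equation}
Proof: Given such edges, join two indices $i\ne j$ whenever $w_iq_j$ or
$w_jq_i$ is an edge. By (\ref{eq:star}), every subgraph of this
auxiliary graph has average degree less than $2s$. So it is
$2s$-colorable and has a stable set of size $d$, which gives a spider
with $d$ legs. This proves (\ref{eq:weak}).
\begin{equation}\label{eq:class}
\longbox{If $S$ is a stable set disjoint from $Q$, then fewer than $ms$
vertices of $Q$ have a neighbor in $S$.}
\end{equation}
Proof: Otherwise, choose repeatedly an edge $qw$ with $q\in Q$ and
$w\in S$, and discard the neighbors of $w$ from $Q$. By (\ref{eq:star})
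this can be done $m$ times, contrary to (\ref{eq:weak}). So
(\ref{eq:class}) holds.
\begin{equation}\label{eq:degree}
\mbox{Fewer than $M$ vertices of $Q$ have $\Delta$ or more neighbors
outside $Q$.}
\end{equation}
Proof: Suppose that $q_1,\ldots,q_M$ are such vertices. Since
$\Delta=MD$, we can choose distinct vertices $w_i^p\notin Q$, for
$i\in[M]$ and $p\in[D]$, with $w_i^p$ adjacent to $q_i$. By
(\ref{eq:weak}), no set $\{w_i^p\mid i\in[M]\}$ includes a stable set of
size $m$. So there is $I\subseteq[M]$ with $|I|=3ms^2$ such that
$\{w_i^p\mid i\in I\}$ is a clique for every $p$. Extend this clique to
a maximal clique $Q^p$; note that $Q^p\ne Q$.

Since $|I|>Ds$, by (\ref{eq:star}) there is $i\in I$ such that $q_i$
lies in none of $Q^1,\ldots,Q^D$. As $q_i$ is adjacent to
$w_i^1,\ldots,w_i^D$, each of these cliques contains fewer than $s$ of
those $D$ vertices. So at least $D/s=m$ of the cliques are distinct, say
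$Q^1,\ldots,Q^m$.

For $p=1,\ldots,m$ in turn, choose a new index $i_p\in I$ such that
$w_{i_p}^p$ lies in none of the other $m-1$ cliques and is not adjacent
to any of the vertices chosen before. By (\ref{eq:star}), fewer than
$m+2ms$ indices are excluded at each step, so this is possible. The
edges $q_{i_p}w_{i_p}^p$ contradict (\ref{eq:weak}). This proves
(\ref{eq:degree}).

\medskip

Let $X$ be the set of vertices of $Q$ with fewer than $\Delta$ neighbors
outside $Q$. By (\ref{eq:degree}), $|X|\ge\Delta+ms$. Take a
$k$-coloring of $G\sm X$. Since $|Q|\le k$, there is a set $\Lambda$ of
$|X|$ colors that do not appear on $Q\sm X$. Say that a color of
$\Lambda$ is \emph{forbidden} at $x\in X$ if it appears on a neighbor of
$x$. Fewer than $\Delta$ colors are forbidden at each vertex, and by
(\ref{eq:class}) each color is forbidden at fewer than $ms$ vertices. So
there are no non-empty sets $X'\subseteq X$ and
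$\Lambda'\subseteq\Lambda$ with $|X'|+|\Lambda'|>|X|$ such that every
color of $\Lambda'$ is forbidden at every vertex of $X'$. By Hall's
theorem, the vertices of $X$ can be given distinct colors of $\Lambda$
that are not forbidden at them. Then $G$ is $k$-colorable, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:near}
For all $r\ge1$ and $s\ge2$ there is an integer $c$ such that every
$(K_s\vee O_2)$-free graph $G$ that is $rP_3$-free or $(P_5+rP_1)$-free
satisfies $\chi(G)\le\max\{c,\omega(G)\}$.
\end{theorem}
\begin{proof}
Let $t=r+2s$. Choose $d$ such that every coloring of the pairs from
$[d]$ with $3^9$ colors has a monochromatic set of size $t$, and let
\[
L=\max\{f(2d),\ f(3s),\ (2r+5)s\}.
\]
The value of $c$ will be fixed at the end. Suppose that $G_0$ is a
counterexample. Let $k=\max\{c,\omega(G_0)\}$, and let $G$ be a
$k$-minimal induced subgraph of $G_0$. Call a maximal clique of $G$
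\emph{big} if it has at least $L$ vertices. We claim that:
\begin{equation}\label{eq:p3}
\longbox{If $G$ is $rP_3$-free, then the number of big cliques is
bounded by a function of $r$ and $s$.}
\end{equation}
Proof: Let $Q_1,Q_2,\ldots$ be the big cliques. By
Lemma~\ref{lem:spider}, each $Q_i$ has a spider with $2d$ legs. Taking
the legs two at a time, we obtain $d$ disjoint induced paths
$T_i^\lambda=w_i^\lambda$-$x_i^\lambda$-$y_i^\lambda$, for
$\lambda\in[d]$, where $x_i^\lambda,y_i^\lambda\in Q_i$ and
$\{w_i^1,\ldots,w_i^d\}$ is a stable set. For $i<j$ and $\lambda<\mu$,
the \emph{pattern} of $(T_i^\lambda,T_j^\mu)$ records, for each of the
nine pairs with one vertex in each path, whether the two vertices are
equal, adjacent, or neither.

If there are sufficiently many big cliques, Ramsey's theorem gives $t$
of them among which the pattern depends only on $(\lambda,\mu)$. By the
choice of $d$, the pattern is then constant on the pairs from some $t$
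elements of $[d]$. After renumbering, all pairs $(T_i^\lambda,T_j^\mu)$
with $1\le i<j\le t$ and $1\le\lambda<\mu\le t$ have the same pattern.

This pattern has no equality, since $T_2^2$ and $T_2^3$ are disjoint.
Suppose that $u_i^\lambda$ is adjacent to $v_j^\mu$ in the pattern,
where $u$ and $v$ stand for letters among $w,x,y$. If $v\ne w$, then
each of $u_1^1,\ldots,u_1^s$ is adjacent to the $s$ vertices
$v_2^{s+1},\ldots,v_2^{2s}$ of $Q_2$, and so belongs to $Q_2$ by
(\ref{eq:star}). This is impossible, because these $s\ge2$ vertices are
either pairwise non-adjacent or all in $Q_1$. If $v=w$ and $u\ne w$,
then in the same way the non-adjacent vertices $w_2^{s+1}$ and
$w_2^{s+2}$ both belong to $Q_1$, which is impossible too. If $u=v=w$,
then $\{w_1^1,\ldots,w_s^s,w_{s+1}^{s+1},w_{s+1}^{s+2}\}$ induces
$K_s\vee O_2$. So the pattern has no adjacency, and
$T_1^1,\ldots,T_r^r$ induce $rP_3$. This proves (\ref{eq:p3}).
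\begin{equation}\label{eq:p5}
\longbox{If $G$ is $(P_5+rP_1)$-free, then the number of big cliques is
bounded by a function of $r$ and $s$.}
\end{equation}
Proof: Put $N_s=2$, and $N_j=5N_{j+1}+r$ for $j=s-1,\ldots,0$. Suppose
that there are at least $N_0$ big cliques. Let $j\le s$ be largest such
that some set $K$ of $j$ vertices is included in at least $N_j$ big
cliques, and let $\mathcal Q$ be the family of the big cliques that
include $K$. By (\ref{eq:star}) we have $j<s$. So every vertex outside
$K$ lies in fewer than $N_{j+1}$ members of $\mathcal Q$.

Pick $Q\in\mathcal Q$ and a spider with $3s$ legs $q_iw_i$ on $Q$,
numbered so that $q_1\notin K$. The graph $G\sm Q$ is connected, and it
contains a neighbor $w_1$ and a non-neighbor $w_2$ of $q_1$. So it has
an edge $xz$ such that $q_1$ is adjacent to $x$ and not to $z$. By
(\ref{eq:star}), at most $3(s-1)$ of the vertices $q_i$ belong to $K$ or
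have a neighbor in $\{x,z\}$. We may therefore assume that $q_2,q_3,q_4$
are outside $K$ and anticomplete to $\{x,z\}$. In particular,
$w_2,w_3\notin\{x,z\}$. We now define an induced path $P$ on five
vertices.
\begin{itemize}
\item If, for some $i\in\{2,3\}$, the vertex $w_i$ is adjacent to
neither $x$ nor $z$, let $P=z$-$x$-$q_1$-$q_i$-$w_i$.
\item If, for some $i\in\{2,3\}$, the vertex $w_i$ is adjacent to $z$
and not to $x$, let $P=w_i$-$z$-$x$-$q_1$-$q_4$.
\item Otherwise $w_2$ and $w_3$ are both adjacent to $x$, and we let
$P=w_3$-$x$-$w_2$-$q_2$-$q_4$.
\end{itemize}
The path $P$ avoids $K$, so it meets fewer than $5N_{j+1}$ members of
$\mathcal Q$. Let $Q_1,\ldots,Q_r$ be members of $\mathcal Q$ that it
does not meet. For $i=1,\ldots,r$ in turn, choose $v_i\in Q_i$ that lies
in none of the other $r-1$ cliques and has no neighbor in
$V(P)\cup\{v_1,\ldots,v_{i-1}\}$. By (\ref{eq:star}), fewer than
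$(2r+5)s\le L$ vertices of $Q_i$ are excluded. Then $P$ and
$v_1,\ldots,v_r$ induce $P_5+rP_1$. This proves (\ref{eq:p5}).

\medskip

By (\ref{eq:p3}) and (\ref{eq:p5}), there is an integer $N\ge1$,
depending only on $r$ and $s$, such that $G$ has at most $N$ big
cliques. Let $Y$ be their union. The graph $G\sm Y$ is
$(P_{4r+5},K_L)$-free, so by Theorem~\ref{thm:gyarfas} it is
$b$-colorable, where $b$ depends only on $r$ and $s$. We set
\[
c=\max\{bNs,\ Nf(N+1)\}.
\]

Suppose that $Y\ne V(G)$. Then $G[Y]$ has a $k$-coloring. Partition
$V(G)\sm Y$ into $b$ stable sets, and reserve $Ns$ of the $k$ colors for
each of them, with no color reserved twice. By (\ref{eq:star}), a vertex
outside $Y$ has fewer than $Ns$ neighbors in $Y$. So it can be given one
of the colors reserved for its stable set that appears on none of these
neighbors. Hence $G$ is $k$-colorable, a contradiction.

Therefore $V(G)$ is the union of at most $N$ cliques. Since $|V(G)|>k$,
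one of them has more than $k/N\ge f(N+1)$ vertices. By
Lemma~\ref{lem:spider} it has a spider with $N+1$ legs, so $G$ has a
stable set of size $N+1$. This is impossible in a union of $N$ cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G$ be a graph in one of the two classes, and let $s=\max\{2,n\}$,
so that $G$ is $(K_s\vee O_2)$-free. The vertices complete to a clique
of size $s$ form a clique. So we can compute $\omega(G)$ in polynomial
time by examining all sets of at most $s$ vertices. Let $c$ be given by
Theorem~\ref{thm:near}. If $\omega(G)\ge c$, then $\chi(G)=\omega(G)$.
Otherwise $\chi(G)\le c$, and we find $\chi(G)$ by applying
Theorem~\ref{thm:keasy} for each $k\le c$.
\end{proof}

\section{VC for two large forbidden graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial cases follow from Theorem~\ref{thm:poly}, since
$K_{n+1}-e$ contains both $K_n$ and $K_n-e$. So let $H_1$ and $H_2$ have
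at least $22$ vertices each, and suppose that none of
Theorems~\ref{thm:schindl}, \ref{thm:khard}, \ref{thm:triad},
\ref{thm:wheel} and~\ref{thm:multi} yields the $NP$-completeness of VC
for $(H_1,H_2)$-free graphs. We show that the pair is one of the
polynomial cases or is exceptional. By Theorem~\ref{thm:schindl}, we may
assume that the graph $F=\overline{H_2}$ is in $\mathcal T$. We claim
that:
\begin{equation}\label{eq:sparse}
\mbox{$H_1$ is an induced subgraph of $rP_3$ or of $P_5+rP_1$, for some
$r$.}
\end{equation}
Proof: As $F$ is $3$-colorable and has at least $22$ vertices, $H_2$
contains $K_7$. A graph that contains $K_7$ is not $6$-colorable, and
this can be detected in polynomial time. So, for $k\le6$,
\textsc{$k$-Coloring} for $H_1$-free graphs reduces to VC for
$(H_1,H_2)$-free graphs. By Theorem~\ref{thm:khard}, it follows that
$H_1$ is a linear forest that contains neither $P_6$ nor $P_4+P_2$.
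Either all its components have at most three vertices, or one of them is
$P_4$ or $P_5$ and the others are single vertices. This proves
(\ref{eq:sparse}).

\medskip

In particular, $H_1$ is bipartite, and so it contains $O_5$. Next:
\begin{equation}\label{eq:dense}
\longbox{$F$ is the disjoint union of a path on at most four vertices
and an edgeless graph.}
\end{equation}
Proof: Suppose that $F$ contains $2P_2$. Since $F$ has maximum degree at
most $3$, at most eight other vertices have a neighbor in this $2P_2$.
So $F$ contains $2P_2+P_1$, that is, $H_2$ contains $W_4$, and
Theorem~\ref{thm:wheel} applies. Hence $F$ is $2P_2$-free. It therefore
has at most one component with an edge. This component is either a path
on at most four vertices, or a triangle with at most one pendant vertex
attached to each of its vertices. In the second case $F$ has at least
$22-6=16$ isolated vertices. Then $H_2$ contains $K_{16}\vee O_3$, and
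Theorem~\ref{thm:triad} applies. This proves (\ref{eq:dense}).

\medskip

If $F$ has at most one edge, then by (\ref{eq:sparse}) the pair is one
of the polynomial cases. Otherwise, by (\ref{eq:dense}), $F$ is
$P_3+r'P_1$ or $P_4+r'P_1$ with $r'\ge18$, and so $H_2$ contains
$K_5\vee(P_2+P_1)$. Suppose that $H_1$ contains $2P_2$. As $H_1$ is a
linear forest, at most four other vertices have a neighbor in this
$2P_2$. So $H_1$ contains $2P_2+P_1$, and Theorem~\ref{thm:multi}
applies. Hence $H_1$ is a $2P_2$-free linear forest, which means that it
is an induced subgraph of $P_4+rP_1$ for some $r$. So the pair is
exceptional.
\end{proof}

\subsection*{Concluding remarks}

Two parts of Problem~\ref{prob} lie outside Theorem~\ref{thm:main}. The
first consists of the exceptional pairs. We conjecture that VC is
polynomial for $(P_4+rP_1,\overline{P_4+rP_1})$-free graphs, for every
$r$. This would make all exceptional pairs polynomial, and it would also
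complete the classification of \cite{BDJP}.

The second consists of the pairs in which one graph has fewer than $22$
vertices. We have not tried to optimize this number. Once
$\overline{H_2}\in\mathcal T$ and $H_2$ has at least $22$ vertices, the
proof uses only that $H_1$ has at least nine. The number $22$ comes from
the constant $16$ in Theorem~\ref{thm:triad}, and it would be
interesting to know the least $s$ for which VC is $NP$-complete for
$(O_4,\ K_s\vee O_3)$-free graphs.

\end{document}
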